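\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\RD}{\operatorname{RapDec}(R)}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sq}{\square}

\title{A short proof of $L^p$ weighted Fourier restriction estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $L^p$ weighted Fourier restriction estimates of Du, Li, Wang and Zhang. It consists of one recursion based on $l^2$ decoupling and one application of the multilinear Kakeya inequality. The same proof gives the larger range of exponents that these authors conjectured.
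\end{abstract}

\maketitle

\section{Introduction}

For $f\in L^2(B^n(0,1))$ and $x=(x',x_{n+1})\in\R^n\times\R$, let
$$
Ef(x)=\int e^{i(x'\cdot\xi+x_{n+1}|\xi|^2)}f(\xi)\,d\xi .
$$
A weight $H:\R^{n+1}\to[0,1]$ is called \emph{$n$-dimensional up to scale $\sqrt R$} if $\int_{B(x,r)}H\le C_Hr^n$ whenever $x\in\R^{n+1}$ and $1\le r\le\sqrt R$.

Bounds for $Ef$ against fractal weights control Schr\"odinger maximal functions and the Fourier decay of measures; see \cite{DZ}. Du, Li, Wang and Zhang \cite{DLWZ} considered the weights above and two exponents $p_m\le p_m^*$, given by
$$
\frac1{p_m}=\frac12-\frac1{m^3-m},\qquad \frac1{p_m^*}=\frac12-\frac1{m^2+m}.
$$
They proved the following two theorems for $p\le p_m$, the second one for varieties of degree at most a small power of $R$. They conjectured that the estimates persist up to $p_m^*=2+\frac4{(m-1)(m+2)}$. We prove them in this whole range, by an argument shorter than the original one.

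\begin{thm}\label{thm0}
Let $m\ge2$, $2\le p\le p_m^*$ and $\eps>0$. If $R\ge1$, $f\in L^2(B^{m-1}(0,1))$, and $H$ is a weight on $\R^m$ that is $(m-1)$-dimensional up to scale $\sqrt R$, then
$$
\|Ef\|_{L^p(B^m(0,R),Hdx)}\le C_\eps R^{\eps}R^{\frac{2m-1}2(\frac1p-\frac12)+\frac m{2(m+1)}}\|f\|_2 .
$$
\end{thm}

The second theorem concerns wave packets tangent to an $m$-dimensional variety. The terminology, which involves a parameter $0<\delta<1/2$, is recalled in Section \ref{sec-wpd}. We write $D$ for the tangency parameter called $E$ in \cite{DLWZ}.

\begin{thm}\label{thm1}
Let $2\le m\le n+1$, $2\le p\le p_m^*$ and $\eps>0$. Let $R,D\ge1$, let $Z\subset\R^{n+1}$ be an $m$-dimensional transverse complete intersection, and let $f\in L^2(B^n(0,1))$ be concentrated in wave packets from $\T_Z(D)$. If $H$ is $n$-dimensional up to scale $\sqrt R$, then
\begin{equation}\label{main}
\|Ef\|_{L^p(B^{n+1}(0,R),Hdx)}\le C_\eps D^CR^{\eps}R^{\beta(p)}\|f\|_2,
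\end{equation}
where
$$
\beta(p)=\frac{n+m}2\Big(\frac1p-\frac12\Big)+\frac m{2(m+1)}.
$$
The exponent $C$ depends only on $n$. The constant $C_\eps$ may depend on $n$, $\delta$ and $C_H$, but not on $Z$ or its degree.
\end{thm}

Theorem \ref{thm0} is the case $n+1=m$, $Z=\R^m$, $D=1$, in which every wave packet is tangent. By \cite[Section 3]{DLWZ}, the exponent $\beta(p)$ cannot be lowered, and \eqref{main} fails for $p>p_m^*$.

The proof in \cite{DLWZ} follows Du and Zhang \cite{DZ}. It is a broad-narrow induction on the radius for unions of cubes, whose number and density are tracked through several rounds of dyadic pigeonholing. Its broad case rests on the multilinear refined Strichartz estimate for varieties \cite{DGLZ} and on a volume bound for neighborhoods of varieties. None of these steps is needed below, and the only dyadic decomposition is a final sum over level sets. We quote two theorems: $l^2$ decoupling \cite{BD}, and the multilinear Kakeya inequality with a wedge product \cite{BG,CV}. The latter is stronger than the inequality for transverse families \cite{BCT} that suffices in \cite{DGLZ}, but it too concerns only the overlap of tubes.

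Here is the idea. Attach to each point $y$ planes $\Pi_1(y),\dots,\Pi_{m-1}(y)$ in frequency space, of dimensions $0,\dots,m-2$. We decouple one scale at a time, starting with $k=1$. As long as a cap stays near $\Pi_k(y)$, we can use the decoupling theorem in $\R^k$. When it leaves, we pass to $k+1$, and the ball condition on $H$ gains a power of the distance from the cap to $\Pi_k(y)$. Once $k=m$, tangency provides a plane that no relevant cap leaves. The outcome is a weighted $L^2$ inequality, Proposition \ref{prop}, in which $H$ is multiplied by a product of distances. For the best-fitting planes, this product is controlled by the integrand of the multilinear Kakeya inequality.

Several ingredients are borrowed. Separating the caps near a plane from the others goes back to Bourgain and Guth \cite{BG}, and lower-dimensional decoupling for the former is used in \cite{Gu18,DZ}. Iterating decoupling over nested boxes is the method of \cite{DGL,GIOW}. Without the distance factors, Proposition \ref{prop} is a form of the refined decoupling theorem of \cite{GIOW}; weighted versions appear in \cite{CIW,CLPY}, and versions for frequencies near a fixed subspace in \cite{DORZ}. That multilinear Kakeya forces tubes to lie locally near planes was observed in \cite{BCT,Gu10}. Among recent papers, Kim \cite{Kim} streamlines and sharpens \cite{DZ} by working with weighted $L^2$ norms, and X.~Wang \cite{Wang} adapts \cite{DLWZ} to the cone. Both keep the broad-narrow induction on the radius. To our knowledge, the distance factors and the recursion through all the dimensions $k=1,\dots,m$ are new.

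Section \ref{sec-wpd} arranges the wave packets in a tree, and Section \ref{sec-known} states the two quoted theorems. The recursion is carried out in Section \ref{sec-mip}, and Theorem \ref{thm1} is deduced in Section \ref{sec-proof}.

\subsection*{Notations}
Constants implied by $\lesssim$ may depend on $n$, $\delta$, $C_H$ and an integer $J$ chosen in terms of $\eps$. Exponents written $O(1)$ depend only on $n$. A quantity is $\RD$ if it is $O_N(R^{-N})$ for every $N$. Planes are affine, and $B_R=B^{n+1}(0,R)$. Averages and normalized norms are denoted by
$$
\av{U}_{X}=\frac1{|X|}\int_XU,\qquad \|U\|_{r,X}=\av{|U|^r}_X^{1/r},\qquad \|U\|_{\infty,X}=\sup_X|U| .
$$

\section{Wave Packet Decomposition}\label{sec-wpd}

We recall the decomposition of \cite[Section 3]{Gu18}. Cut $f$ smoothly along boundedly overlapping balls $\theta$ of radius $R^{-1/2}$, with centers $\omega_\theta\in B^n(0,1)$. Then cut the Fourier transform of each piece smoothly at scale $R^{(1+\delta)/2}$, around the points $\nu\in R^{(1+\delta)/2}\Z^n$. Up to an error $\RD\|f\|_2$, this writes $f$ as a sum of functions $f_{\theta,\nu}$ supported in $\theta$. For every set $\T'$ of pairs $(\theta,\nu)$,
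\begin{equation}\label{orth}
\Big\|\sum_{\T'}f_{\theta,\nu}\Big\|_2^2\lesssim\sum_{\T'}\|f_{\theta,\nu}\|_2^2\lesssim\|f\|_2^2 .
\end{equation}
Integration by parts gives, for $|x_{n+1}|\le2R$,
\begin{equation}\label{tail}
\sum_{(\theta,\nu):\ |x'+2x_{n+1}\omega_\theta-\nu|\ge\frac12R^{1/2+\delta}}|Ef_{\theta,\nu}(x)|\le\RD\|f\|_2 .
\end{equation}
Put $G(\xi)=(-2\xi,1)/|(-2\xi,1)|$ and
$$
T_{\theta,\nu}=\{x\in B_R:|x'+2x_{n+1}\omega_\theta-\nu|\le R^{1/2+\delta}\}.
$$

An $m$-dimensional \emph{transverse complete intersection} $Z$ is the common zero set of $n+1-m$ polynomials whose gradients are linearly independent at each point of $Z$. The pair $(\theta,\nu)$ belongs to $\T_Z(D)$ if $T_{\theta,\nu}$ lies in the $DR^{1/2}$-neighborhood of $Z$, and $G(\omega_\theta)$ makes an angle at most $DR^{-1/2}$ with $T_zZ$ for every $z\in Z\cap B_{2R}$ within $2DR^{1/2}$ of $T_{\theta,\nu}$. The function $f$ is \emph{concentrated in wave packets from $\T_Z(D)$} if the norms $\|f_{\theta,\nu}\|_2$ of the remaining pairs sum to $\RD\|f\|_2$.

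\subsection{A tree of caps}
From now on $\|f\|_2=1$ and $H$ is supported in $B_R$. We may assume that $R$ is large and that $D\le R^{1/4}$, since otherwise \eqref{main} follows from $|Ef|\lesssim1$. Fix a large integer $J$, let $K$ be the largest integer with $K^{J+3}\le R^{1/2}/D$, and put $\rho=K^{-J}$. Then
\begin{equation}\label{par}
R^{1/(4J+12)}\lesssim K\le R^{1/J},\qquad K^3DR^{-1/2}\le\rho\lesssim K^3DR^{-1/2}.
\end{equation}

For $0\le j\le J$, a \emph{cap of generation $j$} is a half-open lattice cube $\tau\subset[-2,2)^n$ of side $\ell(\tau)=K^{-j}$. Its center is $\omega_\tau$. Caps of generation $J$ are \emph{leaves} and are denoted by $\sigma$. Every other cap has $K^n$ \emph{children} in the next generation.

Choose a Schwartz function $\varphi$ with $|\varphi|\ge1$ on $[-1,1]$ and with $\widehat\varphi$ supported in $[-1,1]$. Define
$$
F_\tau(x)=\varphi(x_{n+1}/R)\sum_{(\theta,\nu)\in\T_Z(D),\ \omega_\theta\in\tau}Ef_{\theta,\nu}(x),\qquad F=\sum_\sigma F_\sigma .
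$$
Then $|Ef|\le|F|+\RD$ on $B_R$, so it suffices to estimate $F$. By \eqref{orth} and Plancherel's theorem,
\begin{equation}\label{size}
|F|,\ |F_\tau|\lesssim1,\qquad \sum_\sigma\|F_\sigma\|_2^2\lesssim R .
\end{equation}
The Fourier support of $F_\tau$ lies in $\{(\xi,s):|\xi-\omega_\tau|\lesssim\ell(\tau),\ |s-|\xi|^2|\le\rho^2\}$.

To each cap we attach the box
$$
\sq_\tau=\big\{x:\ |x'+2x_{n+1}\omega_\tau|\le K^3\ell(\tau)^{-1},\ |x_{n+1}|\le K^3\ell(\tau)^{-2}\big\}.
$$
If $\tau'$ is a child of $\tau$, then $4\sq_\tau\subset\sq_{\tau'}$, because $|\omega_\tau-\omega_{\tau'}|\lesssim\ell(\tau)$ and $K$ is large. A translate of $3\sq_\tau$ is covered by $\lesssim|\sq_\tau|\ell(\tau)^{n+1}$ balls of radius $\ell(\tau)^{-1}\in[1,\sqrt R]$. Hence
\begin{equation}\label{thin}
\av{H}_{x+\sq_\tau}\lesssim\av{H}_{x+3\sq_\tau}\lesssim\ell(\tau).
\end{equation}

The next lemma is our only use of the variety.

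\begin{lem}\label{tangent}
For each $y\in B_R$ there is an $(m-1)$-plane $\Pi(y)\subset\R^n$ such that $|F_\sigma|\le\RD$ on $y+\sq_\sigma$ for every leaf $\sigma$ with $\dist(\sigma,\Pi(y))>\rho$.
\end{lem}

\begin{proof}
If $x\in y+\sq_\sigma$ and $\omega_\theta\in\sigma$, then $|x_{n+1}|\le2R$ and
$$
|(x'-y')+2(x_{n+1}-y_{n+1})\omega_\theta|\lesssim K^3/\rho\le R^{1/2}.
$$
By \eqref{tail}, the wave packets with $y\notin T_{\theta,\nu}$ therefore contribute $\RD$ to $F_\sigma(x)$. If no tube from $\T_Z(D)$ contains $y$, any plane will do.

Otherwise pick $z\in Z$ with $|z-y|\le DR^{1/2}$, and put $\Pi(y)=\{\xi:(-2\xi,1)\in T_zZ\}$. For every tube $T_{\theta,\nu}\ni y$ from $\T_Z(D)$, some vector of $T_zZ$ lies within $O(DR^{-1/2})$ of $(-2\omega_\theta,1)$. Dividing this vector by its last coordinate shows that $\Pi(y)$ is an $(m-1)$-plane and that $\dist(\omega_\theta,\Pi(y))\lesssim DR^{-1/2}\le K^{-3}\rho$. So $\omega_\theta\notin\sigma$.
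\end{proof}

\section{Two Known Estimates}\label{sec-known}

For $k\ge1$ put
$$
r_k=\frac{2(k+1)}{k-1},\qquad a_k=\frac2{k+1}=1-\frac2{r_k}.
$$
The first estimate is the decoupling theorem, in its usual form for boundedly overlapping caps. For $k=1$, where $r_1=\infty$, it is just the triangle inequality.

\begin{thm}[{\cite[Theorem 1.1]{BD}}]\label{BD}
Let $A\ge1$ and $\eta>0$. Let $\omega_i$ be points of $B^{k-1}(0,A)$, at most $A$ of them in any ball of radius $1/K$. If $U_i:\R^k\to\mathbb C$ has Fourier support in $\{|\xi-\omega_i|\le A/K,\ |s-|\xi|^2|\le A/K^2\}$, then
$$
\Big\|\sum_iU_i\Big\|_{L^{r_k}(\R^k)}^2\le C_{k,A,\eta}K^\eta\sum_i\|U_i\|_{L^{r_k}(\R^k)}^2 .
$$
\end{thm}

The second is the extension by Bourgain and Guth \cite[Section 7]{BG} of Guth's multilinear Kakeya theorem \cite{Gu10}. We state it after rescaling.

\begin{thm}[{\cite[Theorem 1]{CV}}]\label{MK}
Let $2\le m\le n+1$. Let $T$ range over a family of $L$-neighborhoods of lines in $\R^{n+1}$, with unit directions $e(T)$ and coefficients $\lambda_T\ge0$. Then
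$$
\int\Big(\sum_{T_1,\dots,T_m\ni x}\lambda_{T_1}\cdots\lambda_{T_m}|e(T_1)\wedge\dots\wedge e(T_m)|\Big)^{\frac1{m-1}}dx\le C_nL^{n+1}\Big(\sum_T\lambda_T\Big)^{\frac m{m-1}}.
$$
\end{thm}

We need a standard local consequence of Theorem \ref{BD}. Call a cap $\tau'$ \emph{far} from a plane $\Pi$ if $\dist(\tau',\Pi)>\ell(\tau')$, and \emph{near} $\Pi$ otherwise.

\begin{lem}\label{local}
Let $\tau$ be a cap, and write $\sq=x+\sq_\tau$ and $2\sq=x+2\sq_\tau$. For every cap $\tau'\subset\tau$, including $\tau$ itself,
\begin{equation}\label{bern}
\|F_{\tau'}\|_{\infty,\sq}\lesssim K^{O(1)}\|F_{\tau'}\|_{2,2\sq}+\RD .
\end{equation}
If $\tau$ is not a leaf, $1\le k\le m$, and $\Pi\subset\R^n$ is a $(k-1)$-plane, then, summing over children $\tau'$ of $\tau$,
\begin{equation}\label{dec}
\|F_\tau\|_{r_k,\sq}^2\lesssim K^{1/J}\sum_{\tau'}\|F_{\tau'}\|_{r_k,2\sq}^2+K^n\sum_{\tau'\text{ far from }\Pi}\|F_{\tau'}\|_{\infty,\sq}^2+\RD .
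\end{equation}
\end{lem}

\begin{proof}
Normalized norms are invariant under affine changes of variables. After a translation and a parabolic rescaling, $\tau$ is the unit cube centered at the origin and $\sq=\{|x'|\le K^3,\ |x_{n+1}|\le K^3\}$.

Let $\psi$ be the convolution of $\chi_{\frac32\sq}$ with $K^{-2(n+1)}\phi(\cdot/K^2)$, where $\phi$ is a Schwartz function of integral one with Fourier support in the unit ball. Then $\psi$ is bounded, $\psi=1+\RD$ on $\sq$, and the $L^r$ norms of $\psi$ outside $2\sq$ are $\RD$. In view of \eqref{size}, it suffices to prove global estimates for the functions $\psi F_{\tau'}$. These have Fourier support in a ball of radius $O(1)$, so $\|\psi F_{\tau'}\|_\infty\lesssim\|\psi F_{\tau'}\|_2$. This gives \eqref{bern}.

In \eqref{dec}, the far children are handled by the Cauchy--Schwarz inequality. For the near children, a Galilean transformation and a rotation make $\Pi=\R^{k-1}\times\{0\}$. Write $\xi=(\bar\xi,\tilde\xi)$ accordingly. On the Fourier support of $\psi F_{\tau'}$ we have $|\tilde\xi|\lesssim1/K$, and hence $|s-|\bar\xi|^2|\lesssim K^{-2}$. The projections of the near children to $\Pi$ have bounded overlap. So we may freeze $x_k,\dots,x_n$ and apply Theorem \ref{BD}, with $\eta=1/J$, in the other $k$ variables. Integrating in the frozen variables with Minkowski's inequality gives the first term of \eqref{dec}.
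\end{proof}

\section{Main Inductive Proposition}\label{sec-mip}

For $1\le k\le m-1$, let $\Pi_k(y)\subset\R^n$ be any $(k-1)$-plane that meets $[-2,2]^n$ and depends measurably on $y\in\R^{n+1}$. Put $d_k(\tau,y)=\rho+\dist(\tau,\Pi_k(y))$, and for $1\le k\le m$ define
$$
H_{k,\tau}(y)=H(y)\prod_{i=1}^{k-1}d_i(\tau,y)^{1/m}.
$$
Thus $H_{1,\tau}=H$, and $H_{k,\tau}\le H_{k,\tau'}\lesssim H$ when $\tau'\subset\tau$. For a leaf $\sigma$, let
$$
g_\sigma(y)=\av{|F_\sigma|^2}_{y+3\sq_\sigma}.
$$

\begin{prop}\label{prop}
For every choice of the planes $\Pi_k(y)$,
$$
\int|F|^2H\lesssim K^{O(1)}R^{\frac{m-1}{m+1}}\Big(\sum_\sigma\int H_{m,\sigma}\,g_\sigma\Big)^{\frac2{m+1}}+\RD .
$$
\end{prop}

\begin{proof}
For $1\le k\le m$ and $0\le j\le J$, set
$$
I(k,j)=\sum_{\tau\text{ of generation }j}\ \int\av{H_{k,\tau}}_{x+\sq_\tau}^{a_k}\,\|F_\tau\|_{r_k,x+\sq_\tau}^2\,dx ,
$$
and let $I(m+1,j)=0$. The integrands vanish unless $|x|\lesssim R$, so pointwise errors of size $\RD$ remain $\RD$ after integration and summation. We omit them.

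There are $O(1)$ caps of generation $0$, and $\int|F_\tau|^2H=\int\av{|F_\tau|^2H}_{x+\sq_\tau}dx$. Since $a_1=1$ and $r_1=\infty$, it follows that $\int|F|^2H\lesssim I(1,0)$. We will show that, for $j<J$,
\begin{equation}\label{rec}
I(k,j)\lesssim K^{1/J}I(k,j+1)+K^{O(1)}I(k+1,j+1).
\end{equation}

\subsection{Two elementary inequalities}
The first one enlarges the box. If $\tau'$ is a child of $\tau$ and $w\ge0$, then
\begin{equation}\label{enlarge}
\int\av{w}_{x+\sq_\tau}^{a_k}\|U\|_{r_k,x+2\sq_\tau}^2\,dx\lesssim\int\av{w}_{x+\sq_{\tau'}}^{a_k}\|U\|_{r_k,x+\sq_{\tau'}}^2\,dx .
\end{equation}
To see this, replace the integrand on the left by its average over $x+\frac12\sq_{\tau'}$, which does not change the integral. Apply H\"older's inequality to this average, using $a_k+2/r_k=1$. Since $\frac12\sq_{\tau'}+2\sq_\tau\subset\sq_{\tau'}$, each of the two resulting double averages is at most a constant times the corresponding average over $x+\sq_{\tau'}$.

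The second one raises $k$. If $k<m$ and $0\le w\lesssim H$, then
\begin{equation}\label{raise}
\av{w}_{x+\sq_\tau}^{a_k}\lesssim\av{\ell(\tau)^{1/m}w}_{x+\sq_\tau}^{a_{k+1}}.
\end{equation}
Indeed, $a_k=(1+\frac1{k+1})a_{k+1}$, and \eqref{thin} gives $\av{w}_{x+\sq_\tau}^{1/(k+1)}\lesssim\ell(\tau)^{1/(k+1)}\le\ell(\tau)^{1/m}$.

\subsection{The recursion}
Fix a cap $\tau$ of generation $j<J$ and a point $x$. Write $\sq=x+\sq_\tau$ and $w=H_{k,\tau}$. We may assume that $\av w_\sq>0$.

Suppose first that $k<m$. For a child $\tau'$, let $w_{\tau'}(y)=w(y)$ if $\tau'$ is far from $\Pi_k(y)$, and $w_{\tau'}(y)=0$ otherwise. Apply \eqref{dec} with $\Pi=\Pi_k(y)$, multiply by $\av w_\sq^{a_k-1}w(y)$, and average over $y\in\sq$. Since $w_{\tau'}\le w$ and $a_k\le1$, we have $\av w_\sq^{a_k-1}\av{w_{\tau'}}_\sq\le\av{w_{\tau'}}_\sq^{a_k}$. Therefore
\begin{equation}\label{step}
\av w_\sq^{a_k}\|F_\tau\|_{r_k,\sq}^2\lesssim K^{1/J}\sum_{\tau'}\av{H_{k,\tau'}}_\sq^{a_k}\|F_{\tau'}\|_{r_k,2\sq}^2+K^n\sum_{\tau'}\av{w_{\tau'}}_\sq^{a_k}\|F_{\tau'}\|_{\infty,\sq}^2 .
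\end{equation}
Where $w_{\tau'}(y)\ne0$ we have $\ell(\tau)\le Kd_k(\tau',y)$, so $\ell(\tau)^{1/m}w_{\tau'}\le KH_{k+1,\tau'}$. By \eqref{raise} and \eqref{bern}, the last term of \eqref{step} is thus
$$
\lesssim K^{O(1)}\sum_{\tau'}\av{H_{k+1,\tau'}}_\sq^{a_{k+1}}\|F_{\tau'}\|_{r_{k+1},2\sq}^2 .
$$

Suppose next that $k=m$. Pick any $y\in\sq\cap B_R$, and apply \eqref{dec} with the plane $\Pi(y)$ of Lemma \ref{tangent}. Every leaf $\sigma$ inside a far child satisfies $\dist(\sigma,\Pi(y))>\rho$ and $\sq\subset y+2\sq_\tau\subset y+\sq_\sigma$. The far children are therefore negligible on $\sq$, and \eqref{step} holds without its last term.

In both cases, integrating in $x$, applying \eqref{enlarge} and summing over $\tau$ gives \eqref{rec}.

\subsection{The leaves}
Iterate \eqref{rec} $J$ times. The factors $K^{1/J}$ multiply to at most $K$. The factor $K^{O(1)}$ is incurred at most $m-1$ times, because it comes with an increase of $k$. Hence
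$$
I(1,0)\lesssim K^{O(1)}\max_{1\le k\le m}I(k,J).
$$
For a leaf we have $\ell(\sigma)=\rho\le d_i(\sigma,y)$ for all $i$. Repeated use of \eqref{raise} then gives $\av{H_{k,\sigma}}_{x+\sq_\sigma}^{a_k}\lesssim\av{H_{m,\sigma}}_{x+\sq_\sigma}^{a_m}$. Together with \eqref{bern}, this yields
$$
I(k,J)\lesssim K^{O(1)}\sum_\sigma\int\av{H_{m,\sigma}}_{x+\sq_\sigma}^{a_m}\av{|F_\sigma|^2}_{x+2\sq_\sigma}\,dx .
$$
Apply H\"older's inequality in $(\sigma,x)$ with respect to the measure $\av{|F_\sigma|^2}_{x+2\sq_\sigma}dx$, whose total mass is $\lesssim R$ by \eqref{size}. This proves the proposition, since $a_m=\frac2{m+1}$ and, by Fubini's theorem,
\[
\int\av{H_{m,\sigma}}_{x+\sq_\sigma}\av{|F_\sigma|^2}_{x+2\sq_\sigma}\,dx\lesssim\int H_{m,\sigma}\,g_\sigma .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec-proof}

In this section $X\lessapprox Y$ means $X\lesssim(KD)^{O(1)}Y+\RD$. By \eqref{par}, $\rho\lessapprox R^{-1/2}$, and $K^{O(1)}\log R\lesssim R^\eps$ if $J$ is large enough in terms of $n$ and $\eps$. Since $\beta(p)$ is affine in $1/p$, H\"older's inequality reduces the theorem to the cases $p=2$ and $p=p_m^*$.

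\subsection{The case $p=2$}
Take any planes. By \eqref{thin} and \eqref{size},
$$
\sum_\sigma\int H_{m,\sigma}\,g_\sigma\lesssim\sum_\sigma\int|F_\sigma(x)|^2\av H_{x+3\sq_\sigma}\,dx\lesssim\rho R\lessapprox R^{1/2}.
$$
Proposition \ref{prop} gives $\int|F|^2H\lessapprox R^{\frac m{m+1}}=R^{2\beta(2)}$.

\subsection{Choice of the planes}
We first dominate the functions $g_\sigma$ by sums of tubes. For each leaf $\sigma$ and each vertex $\xi$ of $\sigma$, partition $\R^{n+1}$ into the prisms $P=\{x:x'+2x_{n+1}\xi\in q\}$, where $q$ runs over the lattice cubes of side $K^3/\rho$ in $\R^n$. Let $T$ be the $C_0K^3/\rho$-neighborhood of the axis of $P$, with $C_0$ a large dimensional constant, and put
$$
\xi_T=\xi,\qquad\lambda_T=|\sq_\sigma|^{-1}\int_P|F_\sigma|^2 .
$$
Then $e(T)=G(\xi_T)$, and $\sum_T\lambda_T\lesssim R\rho^{n+2}$ by \eqref{size}.

Tile $\R^{n+1}$ by cubes $Q$ of side $1/\rho$, and define the measures $\mu_Q=\sum_{T\supset Q}\lambda_T\delta_{\xi_T}$ on $[-2,2]^n$. If $y\in Q$ and $P$ meets $y+3\sq_\sigma$, then $T\supset Q$. Consequently, for $y\in Q$ and every function $\Phi\ge0$,
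\begin{equation}\label{dom}
\sum_\sigma g_\sigma(y)\sum_{\xi\text{ vertex of }\sigma}\Phi(\xi)\le\int\Phi\,d\mu_Q .
\end{equation}

Let $b_0(Q)$ be the total mass of $\mu_Q$. For $1\le k\le m-1$, let
$$
b_k(Q)=\min_\Pi\int\dist(\xi,\Pi)\,d\mu_Q(\xi),
$$
the minimum being over the compact family of $(k-1)$-planes that meet $[-2,2]^n$. For all $y\in Q$, we take $\Pi_k(y)$ to be one fixed minimizer.

This plane has dimension less than $n$, and a leaf has width at least $\rho$ in every direction. So every leaf $\sigma$ has a vertex $\xi$ with $\dist(\xi,\Pi_k(y))\ge\rho/2$, and for this vertex $d_k(\sigma,y)\le3\dist(\xi,\Pi_k(y))$. By \eqref{dom} we get $\sum_\sigma g_\sigma(y)\le b_0(Q)$ and $\sum_\sigma g_\sigma(y)d_k(\sigma,y)\le3b_k(Q)$. H\"older's inequality in $\sigma$ now gives
\begin{equation}\label{holder}
\sum_\sigma H_{m,\sigma}(y)g_\sigma(y)\lesssim H(y)\big(b_0(Q)\cdots b_{m-1}(Q)\big)^{1/m}\qquad(y\in Q).
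\end{equation}

For $\xi_1,\dots,\xi_m\in[-2,2]^n$, the base-times-height formula for volumes gives
$$
|G(\xi_1)\wedge\dots\wedge G(\xi_m)|\gtrsim|(\xi_2-\xi_1)\wedge\dots\wedge(\xi_m-\xi_1)|=\prod_{k=1}^{m-1}\dist\big(\xi_{k+1},\operatorname{aff}(\xi_1,\dots,\xi_k)\big),
$$
where $\operatorname{aff}$ denotes the affine span. Integrate against $\mu_Q$ in $\xi_m,\xi_{m-1},\dots,\xi_1$, in this order. The integral in $\xi_{k+1}$ contributes a factor of at least $b_k(Q)$, so
\begin{equation}\label{wedge}
b_0(Q)\cdots b_{m-1}(Q)\lesssim W(Q):=\sum_{T_1,\dots,T_m\supset Q}\lambda_{T_1}\cdots\lambda_{T_m}|e(T_1)\wedge\dots\wedge e(T_m)| .
\end{equation}

\subsection{The case $p=p_m^*$}
The radius of the tubes is $C_0K^3$ times the side of the cubes $Q$. Theorem \ref{MK} therefore gives
$$
\Big(\sum_QW(Q)^{\frac1{m-1}}\Big)^{\frac{m-1}m}\lesssim K^{O(1)}\sum_T\lambda_T\lesssim K^{O(1)}R\rho^{n+2}.
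$$
Write $h=\int H$ and $H(Q)=\int_QH$. The ball condition gives $H(Q)\lesssim\rho^{-n}$, so $\sum_QH(Q)^m\lesssim h\rho^{-n(m-1)}$. By \eqref{holder}, \eqref{wedge} and H\"older's inequality,
$$
\sum_\sigma\int H_{m,\sigma}\,g_\sigma\lesssim\sum_QH(Q)W(Q)^{\frac1m}\lesssim K^{O(1)}h^{\frac1m}R\rho^{2+\frac nm}\lessapprox h^{\frac1m}R^{-\frac n{2m}}.
$$
Inserting this in Proposition \ref{prop}, we obtain, with $p=p_m^*$,
\begin{equation}\label{restricted}
\int|F|^2H\lessapprox R^{\frac{m^2-m-n}{m(m+1)}}h^{\frac2{m(m+1)}}=R^{2\beta(p)}h^{1-\frac2p}.
\end{equation}

The function $F$ does not depend on $H$. We may therefore apply \eqref{restricted} to the weight $H\chi_{\{|F|>t\}}$, which satisfies the same ball condition. If $h(t)$ denotes the mass of this weight, we get $t^2h(t)\lessapprox R^{2\beta(p)}h(t)^{1-2/p}$. Since $h(t)=0$ unless $t\lesssim1$, it follows that
$$
t^ph(t)\lessapprox R^{p\beta(p)} .
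$$
Sum this over the $O(\log R)$ dyadic values of $t$ with $R^{-n-1}\le t\lesssim1$. The set where $|F|\le2R^{-n-1}$ contributes $\lesssim R^{-n-1}\le R^{p\beta(p)}$. Hence
$$
\int|F|^pH\lessapprox(\log R)\,R^{p\beta(p)},
$$
and Theorem \ref{thm1} is proved. \qed

\end{document}
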